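\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{{\rm e}}
\newcommand{\E}{{\rm E}}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}
\newtheorem{cond}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Maximum Age in Robin Hood Hashing at Every Load,\\ with Random or Double Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robin Hood hashing settles each collision in favor of the key that has probed longer. With random probing and a constant load below 1, the longest search in a table of $n$ cells is known to take $\log_2\log n+O(1)$ probes. We determine the longest search up to rounding, for every number of keys. It takes one of two explicit consecutive values when the number of empty cells tends to infinity, and otherwise it has an explicit limit law. In a full table it is $\ln n+\log_2\ln n+O(1)$ in probability. The proof needs little more than pairwise independence within each probe sequence. It therefore yields the same maximum and the same age distribution for double hashing, with a prime table size and ties broken by a fixed order on the keys. For this tie rule, that answers a question of Mitzenmacher.
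\end{abstract}

\section{Introduction}

We store $m\le n$ keys in an open addressing table with $n$ cells. Each key has a probe sequence $h_1,h_2,\ldots$ of cells, and the sequences of different keys are independent and identically distributed. A key stored by its $j$th probe has \emph{age} $j$. In Robin Hood hashing, when two keys want the same cell the older one gets it, and the other moves on to its next probe. The maximum age $M$ is the worst-case cost of a search. In \emph{random probing} the $h_j$ are independent and uniform. In \emph{double hashing} $n$ is prime and $h_j=a+(j-1)b \bmod n$, where $a$ and $b\neq0$ are independent and uniform.

We break ties in age by a fixed order on the keys, as is done in \cite{Hu}; the table then does not depend on the order of insertion. Under random probing this convention costs nothing, since the ages follow the same Markov chain for every tie rule that ignores future probes.

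The scheme is due to Celis, Larson, and Munro \cite{Celis,CLM}, and three groups of results on random probing are relevant here. First, Celis found a recurrence for the limiting age distribution at a load $\alpha<1$. It amounts to iterating
\[
\phi(r)=r-1+\e^{-r}
\]
from $r=\ln\frac1{1-\alpha}$. Mitzenmacher \cite{Mit} recovered it from a fluid limit, with concentration bounds, and Poblete and Viola \cite{PV} proved that its variance stays bounded as $\alpha\to1$. Second, Devroye, Morin, and Viola \cite{DMV} proved that $M=\log_2\log n\pm O(1)$ with high probability for constant $\alpha<1$, with constants depending on $\alpha$. The upper bound has another proof in \cite{Mit}, and we know of no later improvement (see the survey in \cite{DDM}). Third, for a full table the expectation of $M$ is $\Theta(\log n)$ \cite{Celis,CLM}. Simulations in \cite{Celis,Mit} indicate that double hashing behaves like random probing, and \cite{Mit} asks for a proof. The classical analyses of double hashing \cite{GS,LM} concern tables in which keys never move.

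Here we find $M$ at all loads and for both kinds of probing. Writing $\phi^j$ for the $j$th iterate, let
\[
g(r)=\lim_{j\to\infty}2^{-j}\ln\frac1{\phi^j(r)},\qquad \psi(r)=-\log_2 g(r),\qquad \Psi(r)=\log_2\ln n+\psi(r).
\]
Theorem~\ref{thm:max} shows that if $n-m\to\infty$, then with high probability
\[
M=\Big\lceil \Psi\Big(\ln\frac n{n-m}\Big)+o(1)\Big\rceil .
\]
When $n-m$ is bounded, it gives the limit law of $M$. Since $\psi(r)=r+O(1)$ for large $r$, a full table has $M=\ln n+\log_2\ln n+O(1)$ in probability. As an example, $\alpha=0.95$ and $n=2^{19}$ give $\Psi\approx6.13$, and the largest age in the simulations of \cite{Mit} is 7. Theorem~\ref{thm:ages} shows that Celis's age distribution holds for double hashing, even when only $\ln^3n$ cells are empty.

Under double hashing, two probes of a key determine all the others, so the Markov chain of \cite{Mit} is not available. We view the table as a stable matching \cite{GaleShapley}, as in history-independent hashing \cite{BG}. The table is the least stable state, but we mostly study the greatest one, which has exact conditional independence properties. Other borrowed ideas are the integral formula for the probability of stability \cite{Knuth}, the approximation of a weakly dependent measure by a small family of product measures \cite{CD}, and layered induction \cite{ABKU,Mit}.

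Section~\ref{sec:frame} sets up stable states and proves the exact identities we need. Section~\ref{sec:main} applies them to the typical cells, the oldest keys, and the empty cells, and then derives the two theorems.

\section{Stable State Framework}\label{sec:frame}

Throughout, $n$ is large and
\[
L=\lceil2\ln n\rceil,\qquad q=\lceil\ln^2n\rceil,\qquad \eta=1/\lceil\exp((\ln n)^{1/5})\rceil,\qquad \eps=\eta^{1/3}.
\]
The notation $\tO$ hides powers of $\ln n$, and \emph{w.o.p.}\ means with probability $1-n^{-\omega(1)}$. We write $\E[Y;\mathcal A]$ for the expectation of $Y$ times the indicator of $\mathcal A$. We use McDiarmid's inequality \cite{McD}: a function of $n$ independent variables that changes by at most $b$ when one variable changes deviates from its mean by $z$ with probability at most $2\exp(-2z^2/(nb^2))$.

Our only assumption on the probe sequence is the following. It holds for random probing, for random permutations, and for double hashing.

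\begin{cond}\label{cond}
For distinct $i,i',j\le L$ and all cells $c,y$, the probe $h_j$ is uniform, and both $\Pr(h_i=y\mid h_j=c)$ and $\Pr(h_i=h_{i'}\mid h_j=c)$ are at most $1/(n-1)$.
\end{cond}

By symmetry we may take the order on the keys to be random. So each key receives an independent uniform $\xi\in(0,1)$, and its $j$th probe has \emph{priority} $j-1+\xi$.

Fix an integer \emph{cutoff} $1\le\theta\le L$. A \emph{state} is a function $\sigma$ from the cells to $[0,\theta]$. Against $\sigma$, a key makes its probes in order. A probe at $c$ is \emph{rejected} if its priority is less than $\sigma(c)$, and the key \emph{stops} at its first probe that is not rejected. If its first $\theta$ probes are rejected, it is \emph{dropped}.

We allow some cells to be \emph{frozen} at prescribed values. A state with these values is \emph{stable} for a key set $K$ if, at each unfrozen cell, it equals the largest priority of a probe made there by a key of $K$, or $0$ if there is none. An unfrozen cell of value $0$ is \emph{empty}. Any other unfrozen cell is \emph{occupied}: exactly one key stops there, and we call it \emph{seated}. A key that stops at a frozen cell is \emph{absorbed}, and an \emph{outsider} is a key that is dropped or absorbed. A cell frozen at $\theta$ rejects every probe and is called \emph{blocked}. No cell is frozen unless we say so.

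The first lemma collects versions of classical facts on stable matchings \cite{GaleShapley,MW,DF}.

\begin{lemma}\label{lem:lattice}
The following hold, with frozen cells allowed in (a)--(c).
\begin{enumerate}
\item[(a)] There are a least stable state $X(K)$ and a greatest stable state $G(K)$, both increasing in $K$. Without frozen cells, $X(K)$ is the Robin Hood table obtained when a key is discarded after $\theta$ rejections.
\item[(b)] All stable states for $K$ have the same occupied cells and the same outsiders, with the same fates. Adding a key preserves these, and creates exactly one new occupied cell or one new outsider.
\item[(c)] A key $x\in K$ is dropped (absorbed) for $K$ if and only if it is dropped (absorbed) against $G(K\setminus x)$. In that case $G(K)=G(K\setminus x)$.
\item[(d)] If we freeze a set $T$ at its values in $G(K)$ and delete the keys seated in $T$, the greatest stable state is still $G(K)$. Also, $T$ is empty for $K$ if and only if no key is absorbed when $T$ is frozen at $0$.
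\end{enumerate}
\end{lemma}

\begin{proof}
(a) Stable states are the fixed points of a map that is monotone in $\sigma$ and $K$ and takes finitely many values, so we may iterate it from the bottom or from the top. The final Robin Hood table is stable. By induction, every probe made by the algorithm is also made against any stable state, so this table is the least one.

(b) When the state increases, occupied cells stay occupied, dropped keys stay dropped, and absorbed keys are absorbed by the same probe. The numbers of occupied cells and of outsiders add up to $|K|$.

(c) If $x$ is an outsider against $\sigma$, all its probes at unfrozen cells are rejected. So $\sigma$ is stable for $K$ if and only if it is stable for $K\setminus x$. If $x$ is an outsider against $G(K)$, this gives $G(K)\le G(K\setminus x)\le G(K)$. The converse follows from $G(K\setminus x)\le G(K)$.

(d) First freeze $T$ without deleting keys. Then $G(K)$ is stable, and the absorbed keys are those that were seated in $T$. By (b), the same probes are absorbed in the greatest state of the frozen system. That state is therefore stable in the unfrozen system, and so equals $G(K)$. Now delete the absorbed keys, using (c). For the last claim, a state that vanishes on $T$ and receives no probe there is stable in one system if and only if it is stable in the other.
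\end{proof}

The proof is unchanged if some key is given a smaller cutoff of its own.

Let $G_N=G([N])$, where $[N]=\{1,\ldots,N\}$. Let $E_N$ be its set of empty cells, $k_N=|E_N|$, and let $d_N=k_N+N-n$ be the number of dropped keys. By Lemma~\ref{lem:lattice},
\[
M\le\theta\iff d_m=0\iff k_m=n-m .
\]

Next we describe how a \emph{fresh} key, independent of $\sigma$, fares against $\sigma$. Let $\Lambda_\sigma$ be the probability that it is dropped. For $0\le p<\theta$ and $j=\lfloor p\rfloor+1$, put
\[
A_\sigma(c,p)=\Pr\big(\sigma(h_i)>p-j+i\text{ for all }i<j\ \big|\ h_j=c\big).
\]
A fresh key probes $c$ with priority in $dp$ with probability $A_\sigma(c,p)\,dp/n$. The function $A_\sigma(c,p)$ increases with $\sigma$, equals 1 for $p<1$, and is nonincreasing in $p$ on each interval $[j-1,j)$. For $N\le2n$ keys and $\alpha=N/n$, define
\[
\lambda_\sigma(c,t)=\alpha\int_t^\theta A_\sigma(c,p)\,dp,\qquad r_\sigma(t)=\avg_c\lambda_\sigma(c,t),\qquad s_\sigma(t)=\frac{|\{c:\sigma(c)>t\}|}n .
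\]
We omit $\sigma$ when it is clear, and write $r_N=r_{G_N}(0)$. Note that $\alpha\le r_N\le\alpha L$ and that $r_N$ increases with $N$. A key stops once or is dropped, so
\begin{equation}\label{eq:once}
N(1-\Lambda_\sigma)=\sum_c\lambda_\sigma(c,\sigma(c)).
\end{equation}
Finally, let $\pi_\sigma(c)=\frac1n\int_0^\theta A_\sigma(c,p)\,dp$. If $\sigma(c)=0$, this is the probability that a fresh key stops at $c$.

\begin{lemma}\label{lem:count}
Allow frozen cells, and fix one of the two kinds of outsider. Let $Z_N$ count the keys of that kind for $[N]$, and let $\Pi(\sigma)$ be the probability that a fresh key is of that kind against $\sigma$. Then for $z>0$,
\begin{align}
&\Pr(Z_{N+i}=i)=\tbinom{N+i}{i}\,\E[\Pi(G_N)^i;\,Z_N=0],\label{eq:id}\\
&\Pr(Z_N=0,\ N\Pi(G_N)\ge z)=O\big((1+\sqrt z)\e^{-z}\big),\label{eq:none}\\
&\Pr(Z_N\ge i,\ \Pi(G_N)\le z)\le(Nz)^i,\label{eq:some}\\
&\Pr(\exists N\le2n:\ Z_N\ge1,\ \Pi(G_N)\le z)\le2nz.\label{eq:ever}
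\end{align}
\end{lemma}

\begin{proof}
By repeated use of Lemma~\ref{lem:lattice}(c), the keys of a set $I$ are all of the given kind if and only if each is of that kind against the greatest state of the keys outside $I$. That state is independent of the keys in $I$, and is then also the greatest state of all the keys. Summing over $I$ gives (\ref{eq:id}) and (\ref{eq:some}). Since (\ref{eq:id}) is at most 1, the probability in (\ref{eq:none}) is at most $i!/z^i$; take $i=\lfloor z\rfloor$. For (\ref{eq:ever}), fix a key $x$. The states $G([N]\setminus x)$ increase with $N$ and are independent of $x$. If $x$ witnesses the event, it is of the given kind against the largest of these states with $\Pi\le z$. This has probability at most $z$.
\end{proof}

The next identity gives the rate at which empty cells are filled. Put $\rho_N(c)=(N+1)\pi_{G_N}(c)$ and $\rho_{-1}=0$. Then $\rho_N(c)$ increases with $N$ and is within $L/n$ of $\lambda_{G_N}(c,0)$.

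\begin{lemma}\label{lem:fill}
For all $N\ge0$ and $k\ge1$,
\[
\Pr(k_N=k,\ k_{N+1}=k-1)=\E\Big[\sum_{c\in E_N}\big(\rho_N(c)-\rho_{N-1}(c)\big);\ k_N=k\Big].
\]
\end{lemma}

\begin{proof}
Freeze a cell $c$ at $0$. By Lemma~\ref{lem:lattice}, $c\in E_N\setminus E_{N+1}$ if and only if no key is absorbed for $[N]$ and exactly one key $x$ is absorbed for $[N+1]$. For a given $x$, this is equivalent to three conditions in the unfrozen system:
\begin{itemize}
\item $c$ is empty for $[N+1]\setminus x$;
\item $x$ stops at $c$ against $G([N+1]\setminus x)$;
\item if $x\le N$, then $x$ does not stop at $c$ against $G([N]\setminus x)$.
\end{itemize}
In that case $[N]$, $[N+1]$, and $[N+1]\setminus x$ occupy the same cells in the frozen system, so $[N+1]\setminus x$ leaves $k_N$ cells empty. Given the other keys and the first condition, the last two have probability $\pi_{G([N+1]\setminus x)}(c)-\pi_{G([N]\setminus x)}(c)$, where the second term is absent if $x=N+1$. Sum over $x$ and $c$, using the exchangeability of the keys.
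\end{proof}

For an integer $j\ge0$, call a cell $c$ \emph{$(j,u)$-marked} if $G_N(c)>j$ and $\lambda_{G_N}(c,j)-\lambda_{G_N}(c,G_N(c))\le u$.

\begin{lemma}\label{lem:mark}
Fix a set $T$ of cells, integers $j_c\ge0$, and numbers $u_c\ge1/n$. The probability that every $c\in T$ is $(j_c,u_c)$-marked is at most $\prod_{c\in T}L^2u_c$.
\end{lemma}

\begin{proof}
Sum over the keys seated in $T$, in at most $N^{|T|}$ ways, and integrate over their priorities $p_c$. By Lemma~\ref{lem:lattice}(d), $G_N$ is then the greatest state of the other keys with $T$ frozen at the values $p_c$. That state is independent of the probe sequences of the chosen keys. So the chosen keys make the required probes with density $\prod_cA(c,p_c)/n$. If $c$ is marked, then monotonicity of $A$ gives $\alpha A(c,p_c)\le\min(2,u_c/\{p_c\})$, where $\{p\}$ is the fractional part. The integral of this bound over $[0,\theta]$ is at most $L^2u_c$.
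\end{proof}

\section{Robin Hood Hashing with Pairwise Independent Probes}\label{sec:main}

\subsection{Applying the Framework}

We first show that every stable state follows Celis's recurrence from some starting value, and that all cells are probed at nearly the same rate. Let $J=\sqrt{\ln n}$. Call $\sigma$ \emph{narrow} if $\{t:\eta\le s(t)\le1-\eta\}$ lies in an interval of length $J-1$. Call $\sigma$ \emph{relevant} if, for some $N\le2n$ and $\theta\le L$, it is stable for $[N]$ with at most one blocked cell and no other frozen cell.

\begin{lemma}\label{lem:narrow}
W.o.p.\ every relevant state is narrow.
\end{lemma}

\begin{proof}
Let $\beta_0$ be a small constant and $j$ an integer. Since $s$ vanishes from $\theta$ on, we need only consider probes with indices up to $\theta$.

Suppose that $\beta=s(j)\in[\eta,\beta_0]$ and $s(j+13)>\beta/2$. Then some $a=\lceil\beta n/3\rceil$ keys have their probes $j+1,\ldots,j+13$ inside a common set of $\beta n$ cells. Expose these probes key by key. At most $\beta n/12\le a/4$ of the keys add 12 or more cells to the union. Each other key repeats a cell or has two probes in the current union, which has conditional probability $O(\beta^2)$. So such keys exist with probability at most
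\[
\tbinom{2n}a2^a\,O(\beta^2)^{3a/4}=O(\sqrt\beta)^a\le2^{-a}.
\]
Thus w.o.p.\ $s$ halves every 13 steps while it lies in $[\eta,\beta_0]$.

Now suppose $\beta_0<s(j)\le1-\eta$, so that $N\ge\beta_0n-1$. Let $U=\{c:\sigma(c)\le j\}$, $\zeta=|U|/n$, and $w=\lceil C\ln(1/\eta)\rceil$ for a large constant $C$. A key that hits $U$ with one of the probes $j+1,\ldots,j+w$ is seated with priority at most $j+w$. For a fixed set $U$, the second moment method shows that a key does so with probability at least
\[
\frac{w\zeta}{1+w\zeta n/(n-1)}\ge\frac{\min(w\zeta,1)}3 .
\]
Let $\zeta_0$ be a sufficiently small constant. If $\zeta\le\zeta_0$, then by a Chernoff bound at least $N\min(w\zeta,1)/6\ge2\zeta n$ keys hit $U$, except with probability $\exp(-N\min(w\zeta,1)/24)$. This outweighs the $\exp(n\zeta\ln(\e/\zeta))$ choices of $U$, and gives $1-s(j+w)\ge2\zeta$. If $\zeta>\zeta_0$, a key misses $U$ with probability $o(1)$. A union bound over all $U$ and all sets of keys shows that fewer than $\beta_0n/2$ keys miss $U$, so $s(j+w)\le\beta_0$.

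Altogether $s$ falls from $1-\eta$ to below $\eta$ within $O(\ln^2(1/\eta))=o(J)$ steps.
\end{proof}

\begin{lemma}\label{lem:net}
For each $\theta$ there is a deterministic family of at most $\e^{\eta n}$ functions $\ell(c,p)\in[0,1]$ with the following property. For every narrow $\sigma$, some member satisfies $\ell\ge A_\sigma$ and $\int_0^\theta(\ell-A_\sigma)(c,p)\,dp=\tO(\eta)$ for all $c$.
\end{lemma}

\begin{proof}
Call the multiples of $\eta$ \emph{grid points}. It suffices to recover $A_\sigma$ at all cells and grid points, to within $\tO(\eta)$, from a description of $\sigma$ that takes at most $\e^{\eta n}$ values. We then add the error bound, cap at 1, and extend to each grid interval from its left endpoint, using the monotonicity of $A_\sigma$ in $p$.

Put $\chi=\e^{-J/4}$. The description consists of the values of $s$ at grid points, a set $R$ of at most $2\chi n$ cells, and the values of $\sigma$ on $R$ rounded up to the grid. There are $\exp(\tO(\chi n+1/\eta))\le\e^{\eta n}$ descriptions.

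Fix $c$ and a grid point $p$, and let $j=\lfloor p\rfloor+1$ and $t_i=p-j+i$. If $s(t_i)<\eta$ for some $i<j$, then $A(c,p)\le2\eta$ and our estimate is $0$. Otherwise $I=\{i<j:s(t_i)\le1-\eta\}$ has at most $J$ elements, and ignoring the other indices changes $A(c,p)$ by at most $2L\eta$. Our estimate is then
\[
\chi^{-|I|}\Pr\big(\text{the $h_i$, $i\in I$, are distinct, lie in $R$, and satisfy }\sigma(h_i)>t_i\ \big|\ h_j=c\big).
\]
Let $R$ contain each cell independently with probability $\chi$. The mean of the estimate is $A(c,p)+\tO(\eta)$. One cell changes it by at most $\chi^{-J}J/(n-1)=\tO(n^{-3/4})$. By McDiarmid's inequality, some $R$ of the required size works for all $(c,p)$ at once.
\end{proof}

\begin{lemma}\label{lem:mean}
W.o.p.\ every relevant state satisfies the following for all cells $c$ and all grid points $p,t<\theta$, where $j=\lfloor p\rfloor+1$ and $F(y,t)=1-\e^{-\lambda(y,t)}$:
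\[
A(c,p)=\E\Big[\prod_{i<j}F(h_i,p-j+i)\ \Big|\ h_j=c\Big]+\tO(\sqrt\eta),\qquad
s(t)=\avg_yF(y,t)+\tO(\sqrt\eta).
\]
\end{lemma}

\begin{proof}
Fix $N\ge1$, $\theta$, and the blocked cell, if any. Give each other coordinate of $\sigma$ the reference measure consisting of a unit atom at 0 and Lebesgue measure on $(0,\theta)$. A state with $w$ occupied cells is stable exactly when $w$ keys stop at those cells with the stated priorities and the other $d=N-w$ keys are dropped. The expected number of stable states in a set is therefore the integral over that set of
\[
\frac{N!}{d!}\,\Lambda_\sigma^d\prod_{c\text{ occupied}}\frac{A_\sigma(c,\sigma(c))}n .
\]
Use $(N\Lambda)^d/d!\le\e^{N\Lambda}$, $N!\le3\sqrt N(N/\e)^N$, and (\ref{eq:once}). The integrand is at most
\[
3\sqrt N\prod_{c\text{ occupied}}\alpha A_\sigma(c,\sigma(c))\ \prod_c\e^{-\lambda_\sigma(c,\sigma(c))}.
\]
For $\ell$ in the family of Lemma~\ref{lem:net}, let $\nu_\ell$ be the law under which the unblocked coordinates are independent, with $\nu_\ell(\sigma(c)\le t)=\exp(-\alpha\int_t^\theta\ell(c,p)\,dp)$. On the states that $\ell$ approximates, the integrand is at most $\e^{\tO(\eta n)}$ times the density of $\nu_\ell$.

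One coordinate changes $A_\sigma(c,p)$ or $s_\sigma(t)$ by at most $L/(n-1)$. By McDiarmid's inequality, deviations of a suitable size $\tO(\sqrt\eta)$ from the $\nu_\ell$-means are rare enough to outweigh both the factor $\e^{\tO(\eta n)}$ and the size of the family. So w.o.p.\ no narrow relevant state has such a deviation. For the states that $\ell$ approximates, the $\nu_\ell$-means are the stated expressions up to $\tO(\eta)$; repeated probes and the blocked cell contribute $\tO(1/n)$. Lemma~\ref{lem:narrow} completes the proof.
\end{proof}

\begin{lemma}\label{lem:bulk}
W.o.p.\ the following holds for all $N\le2n$ and $\theta\le L$, all stable states for $[N]$, all cells $c$, and all integers $0\le j\le\theta$:
\[
|\lambda(c,j)-r(j)|\le\eps,\qquad|s(j)-1+\e^{-r(j)}|\le\eps,\qquad-\eps-\frac{Ld_N}n\le r(j)-\phi^j(r(0))\le\eps .
\]
\end{lemma}

\begin{proof}
Assume the conclusion of Lemma~\ref{lem:mean}, and write $\Delta$ for any error $\tO(\sqrt\eta)$. For a relevant state let $\delta=\max_{c,t}|\lambda(c,t)-r(t)|$. Write $F(y,t)=\bar F(t)+f(y,t)$ with $\avg_yf(y,t)=0$, so that $|f|\le2\delta$. Expand the product in Lemma~\ref{lem:mean} about the values $\bar F$. Given $h_j=c$, the law of $h_i$ is within total variation distance $1/(n-1)$ of uniform, so the linear terms contribute $\tO(1/n)$. The remainder is $O(L^2\delta^2)$. Hence at grid points $A(c,p)$ is independent of $c$ up to $\tO(\sqrt\eta+\delta^2)$. Integrating, and using monotonicity between grid points, we get $\delta=\tO(\sqrt\eta+\delta^2)$. So either $\delta=\Delta$, or $\delta$ exceeds a fixed negative power of $\ln n$.

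We exclude the second case by continuity. Given a stable state for $[N]$, delete key $N$. If it was seated, block its cell. While there is a blocked cell $y$, proceed as follows. If no probe is made at $y$, unblock it and leave it empty. Otherwise unblock $y$, move back to $y$ the key whose probe there has the highest priority, and block the cell where that key was seated, if any. Each state obtained is stable for $[N-1]$ with at most one blocked cell. The process ends, because the number of probes made decreases at every step but the last. Repeating it, we reach the empty table with $N=0$, where $\delta=0$. Each step changes at most two cells and one key, and so changes $\delta$ by $\tO(1/n)$. Hence $\delta=\Delta$ all along the way.

It follows that $\lambda(c,t)=r(t)+\Delta$ and $s(t)=1-\e^{-r(t)}+\Delta$ for all $t$. The function $r$ is continuous and nonincreasing, with $r(\theta)=0$. So for $0<z\le r(0)$, the fraction of cells with $r(\sigma(c))\ge z$ is $\e^{-z}+\Delta$. Therefore $\alpha$ times the probability that a fresh key stops with priority above $j$ is
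\[
\avg_c\lambda\big(c,\max(j,\sigma(c))\big)=\avg_c\min\big(r(j),r(\sigma(c))\big)+\Delta=1-\e^{-r(j)}+\Delta .
\]
For $j<\theta$, the difference $r(j)-r(j+1)$ is $\alpha$ times the probability that a fresh key makes probe $j+1$. It thus equals $1-\e^{-r(j)}+\alpha\Lambda+\Delta$. Taking $j=0$ gives $\alpha\Lambda=\alpha-s(0)+\Delta=d_N/n+\Delta$. Hence
\[
r(j+1)=\phi(r(j))-d_N/n+\Delta .
\]
Since $\phi$ is increasing and 1-Lipschitz, the last claim follows by iteration.
\end{proof}

\subsection{The Oldest Keys}

Lemma~\ref{lem:bulk} says nothing about densities below $\eps$. We now follow the recurrence down to density $1/n$, with the correct exponent. We begin with the properties of $g$ and $\psi$.

\begin{lemma}\label{lem:g}
The limit $g$ exists and satisfies $g(\phi(r))=2g(r)$ and $\e^{-g(r)}=\Theta(\min(1,r))$. The function $\psi$ is an increasing bijection from $(0,\infty)$ to $\mathbb R$. On $(0,1]$ we have $\psi'(r)=O(1/r)$, and on $[1/2,\infty)$ we have $\psi'=\Theta(1)$ and $\psi(r)=r+O(1)$.
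\end{lemma}

\begin{proof}
The iterates of $\phi$ decrease to $0$, and $r^2/3\le\phi(r)\le r^2/2$ on $(0,1]$. So the limit exists, and $g(r)-\ln(1/r)\in[\ln2,\ln3]$ on $(0,1]$. The functional equation is immediate and gives $g>0$. The ratio $b(r)=r\phi'(r)/(2\phi(r))$ lies in $[1/2,1]$ and is $1-O(r)$. Differentiating the iterates therefore gives $g'(r)=-r^{-1}\prod_{i\ge0}b(\phi^i(r))$, which is continuous and lies in $[-1/r,0)$.

Finally, $\psi(r)=\psi(\phi(r))+1$ and $\psi'(r)=(1-\e^{-r})\psi'(\phi(r))$. Starting from $r\ge1/2$, iterate until the argument is below $1/2$. The sum of $\e^{-\phi^i(r)}$ over these steps is $O(1)$. Hence there are $r+O(1)$ steps, and the product of the factors $1-\e^{-\phi^i(r)}$ is $\Theta(1)$.
\end{proof}

\begin{lemma}\label{lem:edge}
Fix $\gamma\in(0,1]$. W.o.p., for all $1\le N\le2n$ and $\theta\le L$:
\begin{enumerate}
\item[(a)] if $\Psi(r_N)\le\theta-\gamma$, then $N\Lambda_{G_N}\le n^{-\gamma/2}$;
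\item[(b)] if $\Psi(r_N)\ge\theta+\gamma$, then $d_N>\ln^4n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the state $G_N$. Put $y_j=2^jg(r_N)$. Then $\min(1,\phi^j(r_N))=\Theta(\e^{-y_j})$ and $y_\theta=2^{\theta-\Psi(r_N)}\ln n$.

We first draw two consequences from Lemma~\ref{lem:mark}. The numbers $u,u_i$ below range over the $O(\ln n)$ values $2^a/n$ in $[1/n,8L]$. Counting ordered $q$-tuples of marked cells and applying Markov's inequality, we find that w.o.p., for all $j$ and $u$,
\begin{equation}\label{eq:marked}
\text{at most }4nL^2u+2q\text{ cells are $(j,u)$-marked.}
\end{equation}
Next fix a cell $c$, integers $i_0\le j<j'\le\theta$, and values $u_i$. Let $Y$ be the probability, over a fresh sequence with $h_{j'}=c$, that $h_{i+1}$ is $(i,u_i)$-marked for all $i_0\le i<j$. Put
\[
Y_0=4\prod_{i_0\le i<j}L^2u_i+\frac{4qL^2}{n-1}.
\]
Take $q$ independent such sequences, and consider the event that all the cells in question are distinct and marked. By Lemma~\ref{lem:mark}, its probability is at most $(Y_0/4)^q$. Given a state with $Y\ge Y_0$, its probability is at least $(Y_0/2)^q$, since by Condition~\ref{cond} each sequence violates distinctness with probability at most $2qL^2/(n-1)$. So $\Pr(Y\ge Y_0)\le2^{-q}$. There are $\exp(O(\ln n\ln\ln n))$ choices of the parameters, so w.o.p.\ $Y<Y_0$ for all of them.

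(a) Here $y_\theta\ge2^\gamma\ln n$. Let $v_j=\max_c\lambda(c,j)+1/n$. If $u_i\ge v_i$, every cell of value above $i$ is $(i,u_i)$-marked. Let $i_0$ and $i_1$ be the first indices with $y_i\ge(\ln n)^{1/12}$ and $y_i\ge(\ln n)^{1/6}$ respectively; both are less than $\theta$. For $i_0\le j<\theta$ define
\[
P_j=\alpha\prod_{i_0\le i<j}2L^2v_i,\qquad w_j=P_j+1/n .
\]
The bound on $Y$, with $u_i\in[v_i,2v_i)$, gives $v_j=\tO(w_j)$. Since $P_{j+1}=2L^2v_jP_j$, there is $B=\tO(1)$ with $B\ge2$ and
\begin{equation}\label{eq:square}
Bw_{j+1}\le\max\big((Bw_j)^2,\ 2B/n\big).
\end{equation}
For $i<i_1$, Lemma~\ref{lem:bulk} gives $v_i=\tO(\e^{-y_i})$. As $i_1-i_0=O(\ln\ln n)$, we obtain
\[
\ln(1/P_{i_1})\ge\ln(1/\alpha)+y_{i_1}-y_{i_0}-O((\ln\ln n)^2)\ge(1-o(1))y_{i_1}.
\]
The last step holds because $y_{i_0}<2(\ln n)^{1/12}$ if $i_0>0$, while $y_0\le\ln(1/\alpha)+O(1)$. Also $y_{i_1}\le\ln n+O(1)$, so $Bw_{i_1}\le\exp(-(1-o(1))y_{i_1})$. Iterating (\ref{eq:square}) yields $v_{\theta-1}\le n^{-2^{\gamma-1}+o(1)}$. By (\ref{eq:marked}), $s(\theta-1)=\tO(v_{\theta-1})$. A dropped key has its last probe rejected by a cell of value above $\theta-1$, so
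\[
N\Lambda\le n\,s(\theta-1)\,v_{\theta-1}\le n^{1-2^\gamma+o(1)}\le n^{-\gamma/2}.
\]

(b) Let $S_j=ns(j)$, and let $\Lambda^{(j)}$ be the probability that the first $j$ probes of a fresh key are rejected. We claim that w.o.p., for $1\le j\le\theta$,
\begin{equation}\label{eq:pass}
N\Lambda^{(j)}=O\big((S_j+d_N+\ln n)\ln n\big).
\end{equation}
Let $T$ be the set of cells of value above $j$, and let $W$ be the set of keys that are seated in $T$ or dropped. Put $w=|W|=S_j+d_N$. The claim is trivial if $w\ge N/2$. Otherwise, consider the system with cutoff $j$, with $T$ blocked, and with keys $[N]\setminus W$. The state $\min(G_N,j)$ is stable there and drops no key. So the greatest state drops no key either, and it drops a fresh key with probability at least $\Lambda^{(j)}$. Now (\ref{eq:pass}) follows from (\ref{eq:none}) and a union bound over the at most $(2n)^{2w}$ pairs $(T,W)$.

Suppose that $j<\theta$ and $S_j\ge32L^2$. Apply (\ref{eq:marked}) with $u$ between $S_j/(32nL^2)$ and $S_j/(16nL^2)$. At least $S_j/2$ cells of value above $j$ are not marked, so
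\[
\frac{S_ju}2\le\sum_{c:\,G_N(c)>j}\big(\lambda(c,j)-\lambda(c,G_N(c))\big)\le NL\Lambda^{(j+1)} .
\]
The second inequality holds because the sum is $N$ times the expected number of rejected probes of a fresh key with index above $j$. Put $z_j=(S_j+d_N+\ln n)/n$. Together with (\ref{eq:pass}), this shows that $z_j^2=\tO(z_{j+1})$ for $0\le j<\theta$; the case $S_j<32L^2$ is trivial.

Assume now that $d_N\le\ln^4n$. Then $z_\theta=\tO(1/n)$, and backward induction gives $z_j=\tO(\e^{-x_j})$, where $x_j=2^{j-\theta}\ln n$. The hypothesis of (b) says that $y_j\le2^{-\gamma}x_j$. Take the first $j$ with $x_j\ge(\ln n)^{1/6}$. Then $\e^{-y_j}=\tO(z_j)$. For $j=0$ this is because $r_N\le L\alpha\le Lz_0$, and for $j>0$ it follows from Lemma~\ref{lem:bulk}, as $y_j<2(\ln n)^{1/6}$. Hence $x_j-y_j=O(\ln\ln n)$, a contradiction.
\end{proof}

\subsection{The Empty Cells}

It remains to locate the starting value $r_N$ of the recurrence. We do so by relating it to the number of empty cells. Write $(k)_t=k(k-1)\cdots(k-t+1)$.

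\begin{lemma}\label{lem:empty}
\begin{enumerate}
\item[(a)] For fixed $\gamma>0$, w.o.p.\ $k_N\le\max(n\e^{\gamma-r_N},\ln^3n)$ for all $N\le2n$ and $\theta\le L$.
\item[(b)] If $n-m\ge\ln^3n$, then uniformly in $\theta$ we have $\E r_{m-1}=\E\ln(n/k_m)+o(1)$, and $r_m-\ln(n/k_m)\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Freeze a set $T$ of $q$ cells at $0$ and apply (\ref{eq:none}) to the absorbed keys. By Lemma~\ref{lem:lattice}(d), for $z\le2L$, the probability that $T$ is empty and $\min_c\lambda(c,0)\ge z$ is $\tO(\e^{-qz})$. Summing over $T$ gives
\[
\E[(k_N)_q;\ \min\nolimits_c\lambda(c,0)\ge z]=\tO\big((n\e^{-z})^q\big).
\]
If $k_N\ge\max(n\e^{\gamma/2-z},\ln^3n)$, then $(k_N)_q\ge(n\e^{\gamma/4-z})^q$. Apply Markov's inequality for each multiple $z$ of $\gamma/4$. By Lemma~\ref{lem:bulk}, one of them satisfies $r_N-\gamma/2\le z\le\min_c\lambda(c,0)$.

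(b) Divide the identity of Lemma~\ref{lem:fill} by $k$, and sum over $k$ and over $N<m$. The left side becomes $\E\sum_{k_m<k\le n}1/k=\E\ln(n/k_m)+o(1)$. The right side becomes
\[
\E\sum_{N<m}\Big(\avg_{E_N}\rho_N-\avg_{E_N}\rho_{N-1}\Big).
\]
By Lemma~\ref{lem:bulk}, w.o.p.\ every value of $\rho_{N-1}$ is within $2\eps$ of $r_{N-1}$. So replacing the second average by $\avg_{E_{N-1}}\rho_{N-1}$ costs nothing if $E_N=E_{N-1}$, and $O(\eps/k_N)$ otherwise. The total cost is $O(\eps\ln n)$, and the sum telescopes to $\E r_{m-1}+o(1)$. This proves the first claim. It follows that the variable $\ln(n/k_m)-r_m$ has mean at most $o(1)$. It is $O(L)$ in absolute value, and by (a) it is w.o.p.\ at least $-\gamma$, for each fixed $\gamma$. So it tends to 0 in probability.
\end{proof}

For tables that are nearly full we keep inserting keys past $n$, with the cutoff in force. Define
\[
r^*=\psi^{-1}(\theta-\log_2\ln n),\qquad\mu_\theta=n\e^{-r^*},\qquad N^+=n+2q .
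\]
Thus $\Psi(r^*)=\theta$. The next two lemmas assume $\theta\le L$ and $\mu_\theta\le3\ln^3n$. Then $r^*$ is large, so $\psi$ is bi-Lipschitz near it, and $r^*=O(L)$.

\begin{lemma}\label{lem:poisson}
For each fixed $\gamma>0$, w.o.p.\ $|r_N-r^*|\le\gamma$ for $n+q\le N\le n+3q$. For each fixed $t$, we have $\E(k_{N^+})_t=(1+o(1))\mu_\theta^t$.
\end{lemma}

\begin{proof}
In this range $d_N\ge q$. So Lemma~\ref{lem:edge}(a) and (\ref{eq:some}) with $i=q$ give $r_N\ge r^*-\gamma$ w.o.p. Lemma~\ref{lem:empty}(a) then gives $k_N=O(\ln^3n)$, and hence $d_N=O(\ln^3n)$. Now Lemma~\ref{lem:edge}(b) gives $r_N\le r^*+\gamma$.

Fix a set $T$ of $t$ cells, and let $f(N)$ be the probability that $T$ is empty for $[N]$. This is nonincreasing in $N$. Freezing $T$ at $0$ and summing (\ref{eq:id}), we have
\[
1=\sum_i\binom Ni\,\E\Big[\Big(\sum_{c\in T}\pi_{G_{N-i}}(c)\Big)^i;\ T\subseteq E_{N-i}\Big].
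\]
The $i$th term is the probability that exactly $i$ keys are absorbed. The expected number of keys with a probe in $T$ is $O(L)$, so the terms with $i>q$ total $o(1)$. Let $N\in\{N^+,N^++q\}$ and $i\le q$. By the first claim and Lemma~\ref{lem:bulk}, w.o.p.\ the inner sum is $(tr^*+o(1))/(N-i)$. The exceptional event contributes $\e^{O(L)}n^{-\omega(1)}=o(1)$. Therefore
\[
1+o(1)=\sum_{i\le q}\frac{(tr^*+o(1))^i}{i!}\,f(N-i).
\]
The choice $N=N^+$ gives $\e^{tr^*}f(N^+)\le1+o(1)$, and the choice $N=N^++q$ gives the reverse inequality. Sum over $T$.
\end{proof}

Call the step from $N$ to $N+1$ a \emph{late fill} if $N<N^+$, $d_N\ge1$, and $k_{N+1}=k_N-1$. Late fills are rare, so $k_N$ hardly changes once a key has been dropped.

\begin{lemma}\label{lem:late}
For $1\le Q\le2\ln^3n$, the expected number of late fills with $k_N\le Q$ is $o(Q)$.
\end{lemma}

\begin{proof}
We first count those with $d_N\ge2$, for any $Q=O(\ln^3n)$. Let $N_1$ be the first $N$ with $k_N\le Q$ and $d_N\ge2$; both properties persist. Sum Lemma~\ref{lem:fill} over the pairs $(N,k)$ with $N<N^+$, $k\le Q$, and $k+N-n\ge2$. Since $\rho_N$ increases and $E_N$ shrinks, the expected count is at most
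\[
\E\Big[\sum_{c\in E_{N_1}}\big(\rho_{N^+}(c)-\rho_{N_1-1}(c)\big);\ N_1<N^+\Big].
\]
We have $d_{N_1-1}\ge1$ and $N_1-1\ge n/2$. By Lemma~\ref{lem:edge}(a) and (\ref{eq:ever}), for each fixed $\gamma$ we have $r_{N_1-1}\ge r^*-\gamma$ except with probability $n^{-\Omega(1)}$. With Lemmas~\ref{lem:bulk} and~\ref{lem:poisson}, each summand is then $O(\gamma)$, and it is always $O(L)$. So the expected count is $o(Q)$.

For $d_N=1$ we use a moment argument. The pair $(k_N,d_N)$ follows a lattice path, each step of which lowers $k$ or raises $d$. Let $a(k,d)$ be the probability that it visits $(k,d)$, and $b(k,d)$ the probability that it steps from there to $(k-1,d)$. Then
\[
a(k,d+1)=a(k,d)-b(k,d)+b(k+1,d+1).
\]
Let $\bar a(d)$ and $\bar b(d)$ be the averages over $1\le k\le Q$. By the first part, for fixed $d$,
\[
\bar b(1)=\bar a(1)-\bar a(2)+o(1),\qquad \bar a(d)=\bar a(2)+o(1)\quad(d\ge2).
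\]
Let $W$ be the average, over $1\le k\le Q$, of the law of $n\Lambda_{G_{n-k}}$ restricted to the event $d_{n-k}=0$. This measure has mass at most 1, and (\ref{eq:id}) gives $\int z^d\,dW=(1+o(1))\,d!\,\bar a(d)$.

Pass to a subsequence along which $\bar a(2)\to a$. All moments of $z^2W(dz)$ converge to those of $az^2\e^{-z}dz$. The latter measure is determined by its moments, so the convergence is weak convergence. For $\beta>0$, the function $\min(1/z,1/\beta)$ is bounded and continuous, and $0\le z-z^2\min(1/z,1/\beta)\le\beta$. Letting $\beta\to0$, we get $\int z\,dW\to a$. Hence $\bar a(1)\to a$ and $\bar b(1)\to0$.
\end{proof}

\subsection{Implications for the Age Distribution}

For a constant load, the values in the next theorem are those of Celis's recurrence, as in Theorems 2 and 3 of \cite{Mit}.

\begin{theorem}\label{thm:ages}
Assume Condition~\ref{cond} and $n-m\ge\ln^3n$, and let $\hat r=\ln\frac n{n-m}$. With probability $1-o(1)$, the sum of all ages is $n(\hat r+o(1))$, and for all $j\ge1$ the fraction of cells holding a key of age at least $j$ is
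\[
1-\exp(-\phi^{j-1}(\hat r))+o(1).
\]
\end{theorem}

\begin{proof}
Take $\theta=L$. By Lemma~\ref{lem:empty}(a), w.o.p.\ $r_m\le\hat r+o(1)\le\ln n$. So Lemma~\ref{lem:edge}(a) and (\ref{eq:some}) give $\Pr(d_m\ge1)=O(n^{-1/2})$. Let $X=X([m])$, and let $nD$ be the total number of probes made against $X$, so that $D\le L$. If $d_m=0$, then $X$ is the true table and $nD$ is the sum of the ages. In that case Lemma~\ref{lem:bulk} gives
\[
D=\sum_{j<\theta}s_X(j)=r_X(0)+\tO(\eps)\le r_m+\tO(\eps)\le\hat r+o(1).
\]

For a lower bound, suppose a key $x$ stops at its $j$th probe against $X$. If we give $x$ the cutoff $j$, then $X$ is still stable and $x$ is seated. By Lemma~\ref{lem:lattice}(b) and (c), $x$ stops within $j$ probes against $G([m]\setminus x)$. So every key makes at least as many probes against $X$ as against the greatest state of the other keys. By Lemma~\ref{lem:empty}(b),
\[
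\E D\ge\E\avg_c\rho_{m-1}(c)=\E r_{m-1}+o(1)=\hat r+o(1).
\]
Hence $D-\hat r$ and $r_X(0)-\hat r$ tend to 0 in probability. The fraction in the theorem is $s_X(j-1)$. Apply Lemma~\ref{lem:bulk}, recalling that $\phi$ is 1-Lipschitz.
\end{proof}

\subsection{Implications for Maximum Age}

We can now prove the main result, which covers every $1\le m\le n$.

\begin{theorem}\label{thm:max}
Assume Condition~\ref{cond}, and let $\kappa=n-m$.
\begin{enumerate}
\item[(a)] If $\kappa\to\infty$, let $\hat r=\ln(n/\kappa)$. Then for every fixed $\gamma>0$,
\[
\Pr\big(\lceil\Psi(\hat r)-\gamma\rceil\le M\le\lceil\Psi(\hat r)+\gamma\rceil\big)\to1 .
\]
\item[(b)] If $\kappa$ is fixed, then uniformly over integers $\theta$,
\[
\Pr(M\le\theta)=\e^{-\mu_\theta}\sum_{i=0}^\kappa\frac{\mu_\theta^i}{i!}+o(1),\qquad\mu_\theta=n\exp\big(-\psi^{-1}(\theta-\log_2\ln n)\big).
\]
\end{enumerate}
In particular, for $n/2\le m\le n$, the difference $M-\log_2\ln n-\ln\frac n{n-m+1}$ is bounded in probability.
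\end{theorem}

\begin{proof}
We may consider a sequence of cutoffs $\theta$ and pass to subsequences freely. Since $\Psi(\hat r)\le L-1$ and $\mu_L\to0$, it suffices to treat $1\le\theta\le L$. For (a) we must show that, with high probability, $d_m=0$ if $\theta\ge\Psi(\hat r)+\gamma$, and $d_m\ge1$ if $\theta\le\Psi(\hat r)-\gamma$.

\emph{Case 1: $\kappa\ge\ln^3n$.} We claim that with high probability $\psi(r_m)\le\psi(\hat r)+o(1)$, and that $\psi(r_m)=\psi(\hat r)+o(1)$ if $d_m=0$. Recall that $k_m\ge\kappa$, with equality when $d_m=0$, and let $\alpha=m/n$. We apply Lemma~\ref{lem:g} in three ranges.
\begin{itemize}
\item If $\alpha\ge1/2$, the claim follows from Lemma~\ref{lem:empty}(b).
\item If $\sqrt\eps\le\alpha<1/2$, Lemma~\ref{lem:bulk} gives $r_m=\ln(n/k_m)+O(\eps)$, and the error is $o(\alpha)$.
\item If $\alpha<\sqrt\eps$, both $r_m$ and $\hat r$ lie in $[\alpha,L\alpha]$, where $g=(1+o(1))\ln(1/\alpha)$.
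\end{itemize}
If $\theta\ge\Psi(\hat r)+\gamma$, then Lemma~\ref{lem:edge}(a) and (\ref{eq:some}) give $d_m=0$ with high probability. If $\theta\le\Psi(\hat r)-\gamma$, then $d_m=0$ would contradict Lemma~\ref{lem:edge}(b).

\emph{Case 2: $\kappa<\ln^3n$.} If $\mu_\theta>3\ln^3n$, then by Case 1 the first $n-\lceil\ln^3n\rceil$ keys already cause a drop with high probability. This agrees with both parts of the theorem. So assume $\mu_\theta\le3\ln^3n$, and put $k^+=k_{N^+}$.

If $M\le\theta$, then $k^+\le k_m=\kappa$. If $M>\theta$, then $d_m\ge1$ and $k_m\ge\kappa+1$, so there are at least $\kappa+1-k^+$ late fills with $k_N\le\kappa+1$.

For fixed $\kappa$, Lemma~\ref{lem:late} now gives $\Pr(M\le\theta)=\Pr(k^+\le\kappa)+o(1)$. By Lemma~\ref{lem:poisson} and the method of moments, $k^+$ is asymptotically Poisson if $\mu_\theta$ converges. If $\mu_\theta\to\infty$, then $k^+/\mu_\theta\to1$ in probability. This proves (b).

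Finally let $\kappa\to\infty$. By Lemma~\ref{lem:poisson} and Chebyshev's inequality, $k^+=\mu_\theta+o(\mu_\theta+\kappa)$ with high probability. If $\theta\le\Psi(\hat r)-\gamma$, then $\mu_\theta\ge(1+\Omega(1))\kappa$. So $k^+>\kappa$, and $M>\theta$. If $\theta\ge\Psi(\hat r)+\gamma$, then $\mu_\theta\le(1-\Omega(1))\kappa$. In that case $M>\theta$ requires $\Omega(\kappa)$ late fills with $k_N\le\kappa+1$, which has probability $o(1)$ by Lemma~\ref{lem:late}. This proves (a).

The last statement follows from (a), (b), and $\psi(r)=r+O(1)$.
\end{proof}

\section{Conclusion}

We have determined the maximum age in a Robin Hood table at every load. It is the same for random probing, for double hashing, and for any other probe sequence satisfying Condition~\ref{cond}.

Three cases are outside our analysis. Double hashing with a composite table size does not satisfy Condition~\ref{cond}. If ties go to the key already in the cell, the table depends on its history; our theorems cover that rule for random probing, but not for double hashing. Finally, we have not treated deletions. Under the deletion rule without tombstones of \cite{Mit} the table need not be a stable state, so another approach seems necessary there.

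\begin{thebibliography}{99}
\bibitem{ABKU} Y. Azar, A. Broder, A. Karlin, and E. Upfal. Balanced allocations. \emph{SIAM J. Comput.}, 29:180--200, 1999.
\bibitem{BG} G. Blelloch and D. Golovin. Strongly history-independent hashing with applications. In \emph{Proc. 48th FOCS}, 2007.
\bibitem{Celis} P. Celis. \emph{Robin Hood Hashing}. PhD thesis, University of Waterloo, 1986.
\bibitem{CLM} P. Celis, P.-\AA. Larson, and J. I. Munro. Robin Hood hashing. In \emph{Proc. 26th FOCS}, 281--288, 1985.
\bibitem{CD} S. Chatterjee and A. Dembo. Nonlinear large deviations. \emph{Adv. Math.}, 299:396--450, 2016.
\bibitem{DDM} K. Dalal, L. Devroye, and E. Malalla. Two-way linear probing revisited. arXiv:2309.05308, 2023.
\bibitem{DMV} L. Devroye, P. Morin, and A. Viola. On worst-case Robin Hood hashing. \emph{SIAM J. Comput.}, 33:923--936, 2004.
\bibitem{DF} L. Dubins and D. Freedman. Machiavelli and the Gale--Shapley algorithm. \emph{Amer. Math. Monthly}, 88:485--494, 1981.
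\bibitem{GaleShapley} D. Gale and L. Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly}, 69:9--15, 1962.
\bibitem{GS} L. Guibas and E. Szemer\'edi. The analysis of double hashing. \emph{J. Comput. System Sci.}, 16:226--274, 1978.
\bibitem{Hu} Y. Hu, W. Kuszmaul, J. Liang, S. Walzer, H. Yu, and R. Zhou. Quadratic probing revisited: smoothed analysis and the fall of Robin Hood. arXiv:2607.13247, 2026.
\bibitem{Knuth} D. E. Knuth. \emph{Mariages stables}. Presses de l'Universit\'e de Montr\'eal, 1976.
\bibitem{LM} G. Lueker and M. Molodowitch. More analysis of double hashing. \emph{Combinatorica}, 13:83--96, 1993.
\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188, 1989.
\bibitem{MW} D. McVitie and L. Wilson. Stable marriage assignment for unequal sets. \emph{BIT}, 10:295--309, 1970.
\bibitem{Mit} M. Mitzenmacher. A new approach to analyzing Robin Hood hashing. arXiv:1401.7616, 2014.
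\bibitem{PV} P. Poblete and A. Viola. Analysis of Robin Hood and other hashing algorithms under the random probing model, with and without deletions. \emph{Combin. Probab. Comput.}, 28:600--617, 2019.
\end{thebibliography}

\end{document}
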